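\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\usepackage{tikz}
\usetikzlibrary{arrows.meta}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\SSCA}{\textsc{SSCA}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ex}{ex}

\title{The Trade-off between Budget and Travel Time\\
in Capacity Augmentation for Nash Flows over Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how well the steady-state travel time of a Nash flow over time can be
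optimized by buying arc capacity with a budget $B$. On general networks with $n$
nodes, we attain the optimal travel time in polynomial time while spending at
most $(n-1)B$, and we show that doing so with $(\frac12-\eps)nB$ is NP-hard. This
raises the $n^{1-\eps}$ lower bound of Dahlmeier, Paschmanns, Ritter and
Skorupinski to the correct order. More generally, if the travel time may exceed
the optimum by a factor $\beta$ with $1\le\beta\le n^{1-\eps}$, then the best
achievable budget factor is $\Theta(n/\beta)$ unless $\mathrm P=\mathrm{NP}$.
On series-parallel networks, we attain the optimal travel time in fully
polynomial time with budget $(1+\eps)B$, whereas the previous guarantee grew
with the inflow rate. If the budget is strict, the travel time on these networks
can be approximated within $2+\eps$, and every factor below $2$ is NP-hard.
\end{abstract}

\section{Introduction}

In the Vickrey bottleneck model \cite{vickrey}, flow that enters an arc faster
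than its capacity permits has to wait in a queue. A Nash flow over time is a flow
in which almost every particle takes a quickest route given these queues
\cite{KS}. With one source, one sink and a constant inflow rate, such flows exist
and their travel times are unique \cite{CCL,OSV}. If the network can carry the
inflow, the queues stop changing after finite time \cite{CCO}. All later
particles then experience the same \emph{steady-state travel time}, which is a
natural objective for a planner who can invest in the network.

\subsection{Steady State Capacity Augmentation}

Dahlmeier, Paschmanns, Ritter and Skorupinski \cite{DPRS} introduced this
planning problem under the name \emph{Steady State Capacity Augmentation}
(\SSCA). Given a network with $n$ nodes, $m$ arcs and inflow rate $u_0$, one may
raise the capacities by a total of at most $B$. We write $\OPT$ for the least
steady-state travel time that can be reached in this way.

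They prove two approximation results. On series-parallel networks, $\OPT$ can be
attained in time $O(m^5/\eps^4)$ by spending $B+\eps\max\{B,u_0\}$. On general
networks, it is NP-hard to attain $\OPT$ by spending
$B+n^{1-\eps}\max\{B,u_0\}$. The first result gives no bounded budget factor
when the investment is small compared with the traffic. For the second, no
algorithm spending a bounded multiple of $B$ is given. Neither result addresses
what can be gained by accepting a longer travel time.

To treat these questions together, we call a polynomial-time algorithm an
\emph{$(\alpha,\beta)$-approximation} if it spends at most $\alpha B$ and
achieves a steady-state travel time of at most $\beta\cdot\OPT$.

\subsection{Overview and Results}

Section~\ref{sec:prelim} describes the steady state in terms of minimum cost
flows. Section~\ref{sec:structure} contains the structural results. The central
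one is that changing the capacities by a total of $B$ cannot help more than
lowering the inflow by $B$. This holds even though the travel time is not
monotone in the capacities.

Section~\ref{sec:sp} treats series-parallel networks. We give a
$(1+\eps,1)$-approximation that needs one minimum cost flow and $O(m^4/\eps^3)$
further operations (Theorem~\ref{thm:fptas}). Since the problem is NP-hard, the
$\eps$ cannot be removed. For a strict budget, the threshold for the travel time
is exactly $2$: there is a $(1,2+\eps)$-approximation
(Theorem~\ref{thm:two}), but no $(1,2-\eps)$-approximation unless
$\mathrm P=\mathrm{NP}$ (Theorem~\ref{thm:partition}).

Section~\ref{sec:general} treats general networks. Theorems~\ref{thm:alg}
and~\ref{thm:hard} give the following bounds.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
 & achievable & NP-hard\\\hline
budget factor for $\beta=1$ & $n-1$ & $(\frac12-\eps)n$\\
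budget factor for $1<\beta\le n^{1-\eps}$ & $1+\frac{n-1}{\beta-1}$ & $1+cn/\beta$\\
travel time factor for $\alpha=1$ & $n-1$ & $n^{1-\eps}$
\end{tabular}
\end{center}
Here $c>0$ is an absolute constant. Thus the best budget factor is
$\Theta(n/\beta)$ for all $1\le\beta\le n^{1-\eps}$. The lower bound
$\Omega(n/\beta)$ also holds when the overspending is measured in units of
$\max\{B,u_0\}$, so its case $\beta=1$ strengthens the hardness result of
\cite{DPRS} in that paper's own normalization.

We do not determine the leading constant, which for $\beta=1$ lies between
$\frac12$ and $1$. We also leave open the travel time factors $n^{1-o(1)}$ below
$n-1$, and the single pair $(\alpha,\beta)=(1,2)$ on series-parallel networks.

\subsection{Related Literature}

Our starting point is \cite{DPRS}. From that paper we take the description of
the series-parallel case by longest flow-carrying paths, the recursion and the
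rounding in Section~\ref{sec:fptas}, and the use of long chains of arcs to make
capacity expensive. The link between steady states and linear programming is due
to Cominetti, Correa and Olver \cite{CCO}. Graf, Ritter and Vargas Koch
\cite{GRV} study it in the presence of tolls.

For static selfish routing, Roughgarden \cite{roughgarden} shows that
$\lfloor n/2\rfloor$ is the best approximation ratio for network design by arc
deletion. Our ladder network resembles his generalized Braess graphs, and our
gadget exploits Braess' paradox \cite{braess}. Bhaskar, Ligett and Schulman
\cite{BLS} consider budgeted improvements. They give an approximation scheme for
series-parallel networks and analyze the algorithm that invests as if traffic
were routed optimally. Our trade-off algorithm begins with the same step. Its
analysis is related to an idea of Liu, Deng, Zeng and Chen \cite{LDZC}, who bound
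the maximum delay by giving up part of a flow of minimum total delay. Minimizing
the maximum latency is studied in \cite{CSS}, continuous network design in
\cite{GHK}, and the adversarial choice of capacities in minimum cost flows in
\cite{RHGCCD}. Our proximity arguments use standard cycle decompositions
\cite{AMO}.

\section{Model and Preliminaries}\label{sec:prelim}

Let $G=(V,E)$ be a directed network with source $s$ and sink $t$, possibly with
parallel arcs. Each arc has a transit time $\tau_e\ge0$ and a capacity
$\nu_e\ge0$, and no directed cycle has transit time $0$. An arc of capacity $0$
is absent until capacity is bought for it. All data are rational, and
$u_0,B>0$. As in \cite{DPRS}, we assume that every $s$-$t$-cut has capacity at
least $u_0$ under $\nu$.

A \emph{flow} is a static $s$-$t$-flow $f\ge0$, and $|f|$ is its value. We write
$L_f$ for the largest transit time of an $s$-$t$-path in the support of $f$, with
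$L_0=0$. The \emph{price}
\[
 \kappa(f)=\sum_{e}(f_e-\nu_e)^+
\]
is the budget needed to make $f$ feasible.

\subsection{Steady States}

For capacities $\mu$ and a value $u>0$ that $\mu$ can carry, consider the minimum
cost flow problem and its dual:
\begin{equation}\label{eq:lp}
\begin{aligned}
 C_\mu(u)&=\min\{\tau\cdot f:\ |f|=u,\ f\le\mu\}\\
 &=\max\{ud_t-\mu\cdot q:\ d_s=0,\ q\ge0,\
      d_w-d_v\le\tau_e+q_e\text{ for all }e=vw\}.
\end{aligned}
\end{equation}
We need only one fact about the dynamics.

\begin{theorem}[\cite{CCO}]\label{thm:cco}
If every $s$-$t$-cut has capacity at least $u_0$ under $\mu$, then the Nash flow
over time reaches a steady state in finite time. Its travel time in this state
equals $d_t$ for some optimal dual solution of \eqref{eq:lp} with $u=u_0$.
\end{theorem}

\begin{definition}
An arc $e=vw$ is \emph{resetting} for labels $d\in\mathbb R^V$ if
$d_w-d_v>\tau_e$. A \emph{steady pair} $(f,d)$ for $\mu$ consists of a flow
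$f\le\mu$ and labels with $d_s=0$ such that every arc $e=vw$ with $f_e>0$
satisfies $d_w-d_v\ge\tau_e$, and every resetting arc satisfies $f_e=\mu_e$.
Its value is $|f|$.
\end{definition}

By complementary slackness, steady pairs are the pairs of optimal solutions of
\eqref{eq:lp}, with $q_e=(d_w-d_v-\tau_e)^+$. The function $C_\mu$ is convex and
piecewise linear, and the optimal values of $d_t$ are its subgradients. Let
$\Delta(\mu,u)$ be its left derivative at $u$, and put
$\Delta(\mu)=\Delta(\mu,u_0)$. This number can be computed in polynomial time.

\begin{observation}\label{obs:basic}
Let $u>0$.
\begin{enumerate}
\item[(i)] $\Delta(\mu,u)$ is the least $d_t$ in a steady pair of value $u$. The
same $d_t$ occurs in a steady pair of value strictly less than $u$.
\item[(ii)] In a steady pair $(f,d)$ of value $u$, the support of $f$ is acyclic
and $L_f\le d_t$. The pair remains steady if all labels are truncated to
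$[0,d_t]$.
\end{enumerate}
\end{observation}

\begin{proof}
For (i), note that $C_\mu$ is linear immediately to the left of $u$. For (ii),
sum the inequalities $d_w-d_v\ge\tau_e$ along a flow-carrying cycle or path. This
also shows that truncation leaves the ends of flow-carrying arcs unchanged.
Truncation creates no new resetting arc because $\tau\ge0$.
\end{proof}

\subsection{Setting}

To resolve ties, \cite{DPRS} evaluates capacities $\mu$ by the steady-state
travel time under $(1+\eta)\mu$ for sufficiently small $\eta>0$. We use the same
objective. Since $C_{(1+\eta)\mu}(u)=(1+\eta)C_\mu(u/(1+\eta))$, this function is
differentiable at $u_0$ with derivative $\Delta(\mu)$. By Theorem~\ref{thm:cco},
the objective is therefore $\Delta(\mu)$, and
\[
 \OPT=\min\{\Delta(\nu+\xi):\ \xi\ge0,\ \xi(E)\le B\}.
\]

A \emph{series-parallel} network is built from single arcs by series and parallel
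compositions. We fix one such construction and call the $2m-1$ networks occurring
in it the \emph{components}. A flow $f$ restricts to a flow in each component
$H$. We denote the value of the restriction by $f(H)$ and its price by
$\kappa_H(f)$.

If $f$ and $g$ are integral flows of equal value, then $f-g$ is a sum of signed
incidence vectors of simple undirected cycles, each agreeing in sign with $f-g$
\cite{AMO}. We call these \emph{unit cycles}. Adding some of them to $g$ gives a
flow that lies between $f$ and $g$ on every arc. A unit cycle changes the flow
through a component $H$ by at most $1$. Indeed, it uses at most two arcs of $H$
at the source of $H$, and if it uses two, their signs are opposite.

\section{Structural Results}\label{sec:structure}

\subsection{General Networks}

We first show that a reduction of the inflow compensates for any change of the
capacities of the same total size.

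\begin{lemma}\label{lem:stable}
Let $\mu'$ be able to carry the value $u'$, and let
$0<u\le u'-\|\mu-\mu'\|_1$. Then $\mu$ can carry $u$, and
$\Delta(\mu,u)\le\Delta(\mu',u')$.
\end{lemma}

\begin{proof}
The first claim follows by comparing cuts. Suppose that the second fails. By
Observation~\ref{obs:basic}, there are steady pairs $(f,d)$ for $\mu$ and
$(f',d')$ for $\mu'$ with $|f|<u$, $|f'|=u'$ and $d_t>d'_t$. The set
$S=\{v:d_v\le d'_v\}$ contains $s$ but not $t$.

Let $e=vw$ leave $S$. If $f'_e>0$, then $d_w-d_v>d'_w-d'_v\ge\tau_e$, so
$f_e=\mu_e$. Hence $f'_e-f_e\le|\mu_e-\mu'_e|$, and this is also true if
$f'_e=0$. Symmetrically, every arc entering $S$ satisfies
$f_e-f'_e\le|\mu_e-\mu'_e|$. Summing over the cut gives
$|f'|-|f|\le\|\mu-\mu'\|_1$, which contradicts $|f|<u$.
\end{proof}

Conversely, the missing inflow can be restored without raising the travel time.
To \emph{widen $\mu$ by $z$}, where $0<z<u_0$, compute a minimum cost flow of
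value $u_0-z$ and add $z$ to the capacities along one of its flow-carrying
$s$-$t$-paths. If $z\ge u_0$, add $u_0$ along a $\tau$-shortest $s$-$t$-path
instead.

\begin{lemma}\label{lem:widen}
Widening $\mu$ by $z$ costs at most $(n-1)z$. The resulting travel time is at
most $\Delta(\mu,u_0-z)$ if $z<u_0$, and at most $\OPT$ otherwise.
\end{lemma}

\begin{proof}
The chosen path $P$ has at most $n-1$ arcs. If $z<u_0$, extend the computed flow
$f$ to a steady pair with $d_t=\Delta(\mu,u_0-z)$. Adding $z$ along $P$ to both
flow and capacities preserves the support and the saturated arcs. So we obtain a
steady pair of value $u_0$ with the same labels. If $z\ge u_0$, the flow of value
$u_0$ on $P$ forms a steady pair with the $\tau$-distances from $s$. Moreover,
$\tau(P)\le\OPT$ by Observation~\ref{obs:basic}(ii).
\end{proof}

\subsection{Series-Parallel Networks}

Throughout this subsection, $G$ is series-parallel. We begin with a form of a
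well-known property of these networks (compare \cite{milchtaich,BLS}).

\begin{lemma}\label{lem:forward}
For flows $f,g$ and $0\le y\le|g|-|f|$, there is a flow $p\le(g-f)^+$ of value
$y$.
\end{lemma}

\begin{proof}
We use induction, the case of one arc being clear. In a series composition, apply
the claim to both parts. In a parallel composition of $H_1$ and $H_2$, write
$y=y_1+y_2$ with $0\le y_i\le(g(H_i)-f(H_i))^+$, and apply it to each part with
$y_i>0$.
\end{proof}

The next statement is due to \cite{DPRS}. We include a proof for our notation.

\begin{corollary}\label{cor:support}
We have $\Delta(\mu)=\min\{L_g:|g|=u_0,\ g\le\mu\}$. Consequently,
$\OPT=\min\{L_g:|g|=u_0,\ \kappa(g)\le B\}$.
\end{corollary}

\begin{proof}
Observation~\ref{obs:basic} gives ``$\ge$'', as well as a steady pair $(f,d)$
with $|f|<u_0$ and $d_t=\Delta(\mu)$. For any feasible $g$,
Lemma~\ref{lem:forward} yields an $s$-$t$-path on which $f_e<g_e\le\mu_e$. None
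of its arcs is resetting, so $d_t\le L_g$.
\end{proof}

It therefore suffices to find a flow $g$ and to buy $(g-\nu)^+$. The search can
be confined to a neighborhood of the present steady state.

\begin{lemma}\label{lem:window}
Let $u_0$, $\nu$ and $B$ be integral, and let $g$ be an integral minimum cost
flow of value $u_0$ under $\nu$. There is an integral flow $f$ of value $u_0$
with $\kappa(f)\le B$, $L_f=\OPT$ and $|f(H)-g(H)|\le B$ for every component $H$.
\end{lemma}

\begin{proof}
Minimizing $\kappa$ within a fixed support is a minimum cost flow problem with
integral data. By Corollary~\ref{cor:support}, there is thus an integral optimal
augmentation $\xi$. Among the integral minimum cost flows of value $u_0$ under
$\nu+\xi$, let $f$ minimize $\|f-g\|_1$. Then $\kappa(f)\le B$ and $L_f=\OPT$.

Decompose $f-g$ into unit cycles, and let $\chi$ be one of them. The flow
$f-\chi$ is feasible under $\nu+\xi$ and closer to $g$, so $\tau\cdot\chi<0$.
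Hence $g+\chi$ is infeasible under $\nu$, which means that $\chi_e=1$ on some arc
with $g_e=\nu_e$. Such an arc lies on $f_e-g_e\le\xi_e$ of the cycles. So there
are at most $B$ cycles.
\end{proof}

For a strict budget, we have to compare different supports. For a component $H$
and an arc set $S$, define
\[
 c^H_S(u)=\min\Big\{\kappa_H(f)+n\sum_{e\in E(H)\setminus S}f_e:\
           f\text{ is a flow of value $u$ in }H\Big\}.
\]
If $S$ contains a source-sink path of $H$, then every minimizer is supported in
$S$, because moving flow onto that path costs at most $n-1$ per unit. Otherwise
$c^H_S(u)\ge nu$. The next lemma says that if adding $S'$ to $S$ saves little at
some flow value, then $S'$ is not much better than $S$ at any smaller value.

\begin{lemma}\label{lem:exchange}
For arc sets $S,S'$ and $0\le u\le v$,
\[
 c^H_S(u)-c^H_{S'}(u)\le c^H_S(v)-c^H_{S\cup S'}(v).
\]
\end{lemma}

\begin{proof}
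Let $f$ attain $c^H_{S'}(u)$ and let $g$ attain $c^H_S(v)$. By
Lemma~\ref{lem:forward}, there is a flow $p\le(g-f)^+$ of value $v-u$. We use
$g-p$ to bound $c^H_S(u)$ and $f+p$ to bound $c^H_{S\cup S'}(v)$. Convexity on
each arc gives $\kappa_H(g-p)+\kappa_H(f+p)\le\kappa_H(g)+\kappa_H(f)$. For the
penalties, we have
\[
 \sum_{e\notin S}(g_e-p_e)+\sum_{e\notin S\cup S'}(f_e+p_e)
 \le\sum_{e\notin S}g_e+\sum_{e\notin S'}f_e.\qedhere
\]
\end{proof}

\section{Approximating Budget and Travel Time}

\subsection{\SSCA{} on Series-Parallel Networks}\label{sec:sp}

\subsubsection{Hardness for a Strict Budget}

\begin{theorem}\label{thm:partition}
Unless $\mathrm P=\mathrm{NP}$, there is no $(1,\beta)$-approximation with
$\beta<2$ on series-parallel networks.
\end{theorem}

\begin{proof}
We reduce from \textsc{Partition} \cite{karp}, with positive numbers $w_i$ of sum
$W$. Put $u_0=3W$ and $B=3W/2$. For each $i$, create a node $v_i$ and two
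\emph{direct} arcs $sv_i$ and $v_it$ of transit time $1$ and capacity $u_0$. Add
a two-arc path from $s$ to $v_i$ with capacities $2w_i,2w_i$, and one from $v_i$
to $t$ with capacities $w_i,4w_i$. These paths have transit time $0$.

Suppose that $w(J)=W/2$. For $i\in J$, send $4w_i$ over the direct arc $sv_i$ and
the second path, at price $3w_i$. For $i\notin J$, send $2w_i$ over the first
path and the direct arc $v_it$, at price $0$. This shows that $\OPT\le1$.

Conversely, let $|f|=u_0$, $\kappa(f)\le B$ and $L_f<2$. Let $u_i$ be the flow
through $v_i$, and let $J$ be the set of those $i$ for which the direct arc
$sv_i$ carries flow. For $i\in J$, the direct arc $v_it$ is empty, so branch $i$
has price at least $\max\{u_i-w_i,\,2u_i-5w_i\}$. For $i\notin J$, its price is
at least $\max\{u_i-2w_i,\,2u_i-4w_i\}$. Summing the first entries gives
$B\ge W+w(J)$, and summing the second entries gives $B\ge2W-w(J)$. Hence
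$w(J)=W/2$.
\end{proof}

\subsubsection{An Approximation Scheme for the Budget}\label{sec:fptas}

The dynamic program of \cite{DPRS} takes time $O(mu_0^2B^2)$.
Lemma~\ref{lem:window} lets us remove the dependence on $u_0$.

\begin{lemma}\label{lem:dp}
If $u_0$, $\nu$ and $B$ are integral, then \SSCA{} on series-parallel networks
can be solved with one minimum cost flow computation and $O(mB^3)$ further
operations.
\end{lemma}

\begin{proof}
Compute $g$ as in Lemma~\ref{lem:window}. For a component $H$ and integers
$u\ge0$ and $0\le b\le B$, let $A_H(u,b)$ be the least $L_f$ over all integral
flows $f$ in $H$ of value $u$ and price at most $b$ that satisfy
$|f(H')-g(H')|\le B$ for every component $H'\subseteq H$. It is finite for at
most $2B+1$ values of $u$, and $A_G(u_0,B)=\OPT$. The entries for a single arc
are immediate. For $|u-g(H)|\le B$, series and parallel compositions satisfy,
respectively,
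\begin{align*}
 A_H(u,b)&=\min_{b_1+b_2=b}\ \big(A_{H_1}(u,b_1)+A_{H_2}(u,b_2)\big),\\
 A_H(u,b)&=\min_{u_1+u_2=u}\ \min_{b_1+b_2=b}\
           \max\{A_{H_1}(u_1,b_1),A_{H_2}(u_2,b_2)\}.
\end{align*}
The first recursion takes $O(B^3)$ operations per component. In the second, fix
one of the $O(B^2)$ pairs $(u_1,u_2)$. Start at $b_1=b_2=0$ and repeatedly
increase the budget of a part whose current entry is largest. Entries are
non-increasing in the budget. While the maximum exceeds a threshold, no part
receives more than it needs to meet that threshold. So after $b$ steps we have
the inner minimum for $b$, and all inner minima are found in $O(B)$ steps.
Backtracking yields an optimal flow.
\end{proof}

\begin{theorem}\label{thm:fptas}
For $\eps\in(0,1]$, there is a $(1+\eps,1)$-approximation on series-parallel
networks that uses one minimum cost flow computation and $O(m^4/\eps^3)$ further
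arithmetic operations.
\end{theorem}

\begin{proof}
Let $\delta=B/\lceil2m/\eps\rceil$. If $u_0<\delta$, send all flow along a
shortest path, at price at most $m\delta\le B$. Otherwise, round the capacities
up and the inflow down to multiples of $\delta$. This does not increase the
optimum, as we can scale down an optimal flow in Corollary~\ref{cor:support}.
Solve the rounded instance by Lemma~\ref{lem:dp}, in units of $\delta$. Then send
the missing flow, which is less than $\delta$, along a flow-carrying path. The
support is unchanged, and the price with respect to $\nu$ is at most
$B+2m\delta\le(1+\eps)B$.
\end{proof}

\subsubsection{The Factor Two for a Strict Budget}

We now match Theorem~\ref{thm:partition}. Allowing twice the travel time saves
some amount $\sigma\ge0$ of budget, and it suffices to compute prices up to an
error below $\max\{\sigma,1\}$. This may be exponentially smaller than $B$.
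However, by Lemma~\ref{lem:exchange}, all relevant price functions then differ by
at most a polynomial multiple of this error. The following lemma thins out such a
family. Its proof is in the appendix.

\begin{lemma}\label{lem:prune}
Let $\mathcal F$ be a finite family of convex piecewise linear functions on
$[0,u_0]$ that vanish at $0$ and have slopes in $\{0,1,\dots,Q\}$, where $Q\ge1$.
Let $\Sigma\ge\delta>0$. In time polynomial in the input size, $Q$ and
$\Sigma/\delta$, one can find $\mathcal F'\subseteq\mathcal F$ of size
$O(Q^3\Sigma^2/\delta^2)$ with the following property. If $c\in\mathcal F$
satisfies $c\le\min\mathcal F+\Sigma$ pointwise on an interval $[0,u]$, then
$c'(u)\le c(u)+\delta$ for some $c'\in\mathcal F'$.
\end{lemma}

\begin{theorem}\label{thm:two}
There is a $(1,2+\eps)$-approximation on series-parallel networks whose running
time is polynomial in the input size and $1/\eps$.
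\end{theorem}

\begin{proof}
Scale $u_0$, $\nu$ and $B$ by a common factor so that $u_0$ and $\nu$ are
integral. The case $\OPT=0$ is solved by minimizing $\kappa$ on the arcs of
transit time $0$. Otherwise $\OPT$ lies between the least positive transit time
and $\tau(E)$. By trying polynomially many values, we may thus assume that we
know $T$ with $\OPT\le T\le(1+\eps)\OPT$. We will find a flow $f$ of value $u_0$
with $\kappa(f)\le B$ and $L_f\le(2+\eps)T$. Rescaling $\eps$ then gives the
theorem.

\textbf{Short sets:}
Let $\tilde\tau_e=\lfloor n\tau_e/(\eps T)\rfloor$. For an arc set $S$, let
$\ell_H(S)$ be the maximum of $\tilde\tau(P\cap S)$ over the source-sink paths
$P$ of a component $H$. These numbers add under series composition and combine by
a maximum under parallel composition. Call $S$ \emph{short} if
$\ell_G(S)\le n/\eps$. For $S\subseteq E(H)$, we have $\ell_G(S)=\ell_H(S)$.

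A flow supported in the union of two short sets has $L_f\le(2+\eps)T$. The
support $S^*$ of an optimal flow is short, since by induction $\ell_G(S^*)$ is
attained by a path within $S^*$. Choose a short set $R^*$ that maximizes
\[
 \sigma=c^G_{S^*}(u_0)-c^G_{S^*\cup R^*}(u_0)\in\{0,1,\dots,nu_0\}.
\]
Let $z$ be the least number in $\{1,2,4,\dots\}$ with $z\ge\sigma$. The algorithm
tries all possible $z$ and $T$, and returns the best flow of price at most $B$
that it finds.

\textbf{The algorithm:}
A \emph{design} for $H$ is a pair $(S,R)$ of short subsets of $E(H)$. Define
$c^H_{S,R}$ in the same way as $c^H_S$, except that an arc of $R\setminus S$ has
the penalty $n(f_e-z)^+$ instead of $nf_e$. Then
\begin{equation}\label{eq:design}
 \max\{c^H_{S\cup R},\ c^H_S-nmz\}\ \le\ c^H_{S,R}\ \le\ c^H_S.
\end{equation}
All these functions are convex and piecewise linear on $[0,u_0]$, with integral
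breakpoints and integral slopes between $0$ and $Q=n^2$. They are computed by
addition under series composition and by infimal convolution under parallel
composition.

We compute a list of designs for each component, from the bottom up. For a single
arc we keep all designs. For a composition, the \emph{candidates} are the designs
$(S_1\cup S_2,R_1\cup R_2)$ formed from the lists of the two parts. We group the
candidates by $(\ell_H(S),\ell_H(R))$ and thin out each group by
Lemma~\ref{lem:prune}, with $\Sigma=16m^2z$ and $\delta=z/(8m)$. There are
$O(n^2/\eps^2)$ groups and $\Sigma/\delta=128m^3$, so this takes polynomial time.
At the end, we choose a listed design of $G$ that minimizes $c^G_{S\cup R}(u_0)$
and return a flow attaining this value.

\textbf{Two reference flows:}
Let $f^*$ be an integral flow attaining $c^G_{S^*}(u_0)$. Among the integral
flows attaining $c^G_{S^*\cup R^*}(u_0)$, let $f'$ minimize $\|f'-f^*\|_1$.
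Neither flow pays a penalty, so $\kappa(f')=\kappa(f^*)-\sigma$. Decompose
$f'-f^*$ into unit cycles. By the choice of $f'$, subtracting any one of them
raises $\kappa$ by at least $1$. By convexity on each arc, this remains true
after others have been subtracted. So there are at most $\sigma\le z$ cycles.
Consequently, $f'_e\le z$ for all $e\notin S^*$, and every component $H$
satisfies
\begin{equation}\label{eq:near}
 |f'(H)-f^*(H)|\le z,\qquad
 \kappa_H(f')\le\kappa_H(f^*)+mz=c^H_{S^*}(f^*(H))+mz.
\end{equation}
Moreover, every short $S\subseteq E(H)$ satisfies
\begin{equation}\label{eq:slack}
 c^H_{S^*\cup S}(f^*(H))\ge c^H_{S^*}(f^*(H))-z.
\end{equation}
Otherwise, rerouting $f^*$ within $H$ would contradict the choice of $R^*$.

\textbf{The invariant:}
Let $N_H$ be the number of components contained in $H$, including $H$ itself. We
claim that the list of $H$ contains a design with
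\begin{equation}\label{eq:inv}
 \ell_H(S)\le\ell_H(S^*),\qquad \ell_H(R)\le\ell_H(R^*),\qquad
 c^H_{S,R}(f'(H))\le\kappa_H(f')+N_H\delta.
\end{equation}
For a single arc, take the restriction of $(S^*,R^*)$. For a composition, the
designs given by induction combine to a candidate $(S_0,R_0)$ that satisfies
\eqref{eq:inv} with $N_H-1$ in place of $N_H$. Write $u^*=f^*(H)$ and $u'=f'(H)$,
and omit the superscript $H$. By \eqref{eq:design}, \eqref{eq:near}, the slope
bound and $N_H\delta\le z$,
\[
 c_{S_0}(u^*)\le c_{S_0,R_0}(u')+(nm+n^2)z\le c_{S^*}(u^*)+(1+m+nm+n^2)z.
\]
Let $(S,R)$ be any candidate and let $u\le u^*$. Applying
Lemma~\ref{lem:exchange} twice and then \eqref{eq:slack}, we get
\begin{align*}
 c_{S_0}(u)-c_S(u)
 &\le\big(c_{S_0}(u^*)-c_{S_0\cup S^*}(u^*)\big)
    +\big(c_{S^*}(u^*)-c_{S^*\cup S}(u^*)\big)\\
 &\le(3+m+nm+n^2)z.
\end{align*}
Now use \eqref{eq:design}, the slope bound, $u'\le u^*+z$ and $n\le2m$. They give
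\[
 c_{S_0,R_0}-c_{S,R}\le(3+m+2nm+2n^2)z\le\Sigma\qquad\text{on }[0,u'].
\]
By Lemma~\ref{lem:prune}, some design kept from the group of $(S_0,R_0)$ is worse
at $u'$ by at most $\delta$. This proves \eqref{eq:inv}.

\textbf{Conclusion:}
For $H=G$, we obtain a listed design with
\[
 c^G_{S\cup R}(u_0)\le\kappa(f^*)-\sigma+z/4<\kappa(f^*)+1.
\]
By integrality, $c^G_{S\cup R}(u_0)\le\kappa(f^*)\le\min\{B,(n-1)u_0\}$, and the
same holds for the design we choose. Hence its set $S\cup R$ contains an
$s$-$t$-path. So the returned flow is supported in $S\cup R$ and has price at
most $B$.
\end{proof}

\subsection{\SSCA{} on General Networks}\label{sec:general}

\subsubsection{Algorithms}

\begin{theorem}\label{thm:alg}
On general networks, \SSCA{} has
\begin{enumerate}
\item[(a)] an $(n-1,\,1)$-approximation,
\item[(b)] a $\big(1+\frac{n-1}{\beta-1},\,\beta\big)$-approximation for every
rational $\beta>1$, and
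\item[(c)] a $(1,\,n-1)$-approximation.
\end{enumerate}
In particular, it has a $(3n/\beta,\beta)$-approximation for every rational
$1\le\beta\le n$.
\end{theorem}

\begin{proof}
Let $\xi^*$ be an optimal augmentation and put $\mu^*=\nu+\xi^*$.

(a) Widen $\nu$ by $B$. If $B<u_0$, then Lemma~\ref{lem:stable} gives
$\Delta(\nu,u_0-B)\le\Delta(\mu^*,u_0)=\OPT$. The claim follows from
Lemma~\ref{lem:widen}.

(b) By linear programming, find $\xi\ge0$ with $\xi(E)\le B$ that minimizes
$C_{\nu+\xi}(u_0)$. Then widen $\mu=\nu+\xi$ by $z=B/(\beta-1)$. By
Lemma~\ref{lem:widen}, it suffices to show that
$\Delta(\mu,u_0-z)\le\beta\,\OPT$ when $z<u_0$. By Observation~\ref{obs:basic},
there is an optimal dual solution $(d^*,q^*)$ for $\mu^*$ with $d^*_t=\OPT$ and
$q^*_e\le\OPT$ for all $e$. The choice of $\xi$ and weak duality give
\[
 C_\mu(u_0)\le C_{\mu^*}(u_0)=u_0\,\OPT-\mu^*\cdot q^*,\qquad
 C_\mu(u_0-z)\ge(u_0-z)\,\OPT-\mu\cdot q^*.
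\]
Since $C_\mu$ is convex,
\[
 z\,\Delta(\mu,u_0-z)\le C_\mu(u_0)-C_\mu(u_0-z)
 \le z\,\OPT+(\xi-\xi^*)\cdot q^*\le(z+B)\,\OPT=z\beta\,\OPT.
\]

(c) Find the least transit time $\theta$ for which there is a flow $g$ of value
$u_0$ and price at most $B$ using only arcs with $\tau_e\le\theta$. Buy
$(g-\nu)^+$, and let $\mu$ be the new capacities. Observation~\ref{obs:basic}(ii),
applied to $\mu^*$, gives $\theta\le\OPT$. Take a steady pair $(f,d)$ for $\mu$
with $|f|<u_0$ and $d_t=\Delta(\mu)$. There is a simple $s$-$t$-path that uses
arcs with $g_e>f_e$ forwards and arcs with $g_e<f_e$ backwards. A forward arc is
not resetting, so the label rises along it by at most $\theta$. A backward arc
carries flow, so the label does not rise. Hence $d_t\le(n-1)\theta$.

For the last statement, use (a) if $\beta\le2$ and (b) otherwise.
\end{proof}

\subsubsection{Inapproximability}

By Lemmas~\ref{lem:stable} and~\ref{lem:widen}, any part of an optimal investment
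can be replaced at $n-1$ times its cost. A gap of order $n$ therefore requires
that a constant fraction of the investment be hard to find. This is why we reduce
from a gap problem. Let $\ind(\Gamma)$ be the independence number of a graph
$\Gamma$.

\begin{theorem}[\cite{ALMSS}]\label{thm:pcp}
For every $\gamma\in(0,1)$ there is $c_\gamma>0$ for which the following is
NP-hard. Given a graph $\Gamma$ on $h$ vertices and an integer $k$ with
$c_\gamma h\le k\le h$, distinguish $\ind(\Gamma)\ge k$ from
$\ind(\Gamma)\le\gamma k$.
\end{theorem}

Indeed, the PCP theorem and the usual reduction from \textsc{3-Sat} give this for
some $\gamma<1$ with $k=h/3$. Lexicographic powers then make $\gamma$ arbitrarily
small.

The idea of our reduction is to cause Braess' paradox on purpose. In the gadget
below, buying capacity on an independent set \emph{reduces} the flow that passes
at a given label difference, and no amount of budget achieves more. We then
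insert copies of the gadget so that they carry flow backwards across expensive
cuts.

\textbf{The gadget:}
Let $\Gamma$ have the vertex set $[h]$. The network $K$ has a source $x$, a sink
$y$, a node $o$, and nodes $a_i,p_i,b_i$ for $i\in[h]$. Its arcs are as follows,
where $a_ip_j$ is present for every ordered pair of adjacent vertices $i,j$.
\[
\begin{array}{c|cc|cc|ccc|c}
 \text{arc} & xo & oy & op_i & p_ib_i & xa_i & a_ib_i & b_iy & a_ip_j\\\hline
 \tau & 0&1&0&0&0&1&0&0\\
 \nu & k&h+k&1&0&1&1&1&h+k
\end{array}
\]
The gadget is acyclic. For nodes with subscripts, we write $d(v)$ for $d_v$.

\begin{lemma}\label{lem:gadget}
\leavevmode
\begin{enumerate}
\item[(i)] If $\ind(\Gamma)\ge k$, then after an augmentation of total size $k$,
the gadget has a steady pair of value $h$ with $d_y=2$.
\item[(ii)] After any augmentation, every steady pair of the gadget with $d_y>1$
has value at least $h+k-\ind(\Gamma)$.
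\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $I$ be an independent set of size $k$, and buy one unit on $p_ib_i$ for
each $i\in I$. Send one unit along $x,o,p_i,b_i,y$ for each $i\in I$, and one
unit along $x,a_i,b_i,y$ for each $i\notin I$. Set $d_x=0$, $d_o=1$, $d_y=2$ and
\[
 \big(d(a_i),d(p_i),d(b_i)\big)=
 \begin{cases}(0,1,1)&\text{if }i\in I,\\(1,0,2)&\text{if }i\notin I.\end{cases}
\]
Every flow-carrying arc $vw$ satisfies $d_w-d_v\ge\tau_{vw}$. As $I$ is
independent, no arc $a_ip_j$ is resetting. The resetting arcs are $xo$, the arcs
$b_iy$ with $i\in I$, and the arcs $xa_i$ and $p_ib_i$ with $i\notin I$. All of
them are saturated.

(ii) If $oy$ or some $a_ip_j$ is resetting, then it carries at least $h+k$ units,
and we are done. So assume that none of these arcs is resetting. Then
$d_o\ge d_y-1>0$, and the set
\[
 I=\{i:\ d(a_i)\le0<d(p_i)\}
\]
is independent. Let $U$ consist of $o$, $y$, all nodes $a_i$ and $p_i$ with a
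positive label, and all nodes $b_i$ for which $d(a_i)>0$, $d(p_i)>0$ or
$d(b_i)>1$. Labels do not decrease along flow-carrying arcs, so no flow leaves
$U$. The value of the flow is therefore at least the total capacity of the
resetting arcs that enter $U$.

One such arc is $xo$, of capacity at least $k$. Each $i\notin I$ contributes
another one, of capacity at least $1$. If $d(a_i)>0$, it is $xa_i$. Otherwise
$d(a_i)\le0$ and $d(p_i)\le0$. In this case it is $a_ib_i$ if $d(b_i)>1$, and
$b_iy$ if $d(b_i)\le1$. The value is thus at least $k+h-|I|$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=Stealth,v/.style={circle,draw,inner sep=1.5pt}]
\foreach \i in {0,...,3}{
  \node[v] (x\i) at (3*\i,0) {$x_\i$};
  \node[v] (y\i) at (3*\i,2) {$y_\i$};
  \draw[->] (x\i)--(y\i);}
\foreach \i/\j in {1/0,2/1,3/2}{
  \draw[->,very thick] (x\j)--node[below]{$X_\i$}(x\i);
  \draw[->,very thick] (y\j)--node[above]{$Y_\i$}(y\i);
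  \draw[->,dashed] (x\i)--node[fill=white]{$K_\i$}(y\j);}
\node at (-0.8,0) {$s=$};
\node at (9.8,2) {$=t$};
\end{tikzpicture}
\caption{The ladder for $r=3$. Thick arrows are chains of $M$ arcs, and dashed
arrows are gadgets. The bypass is not shown.}
\label{fig:ladder}
\end{figure}

\textbf{The ladder:}
Let $r$ and $M$ be positive integers. Take nodes $x_0,\dots,x_r$ and
$y_0,\dots,y_r$ with $s=x_0$ and $t=y_r$, and put
\[
 u_0=r(h+k)+k,\qquad B=rk.
\]
For $0\le i\le r$, add a \emph{rung} $x_iy_i$ of transit time $2$ and capacity
$k$. For $1\le i\le r$, add the following (see Figure~\ref{fig:ladder}):
\begin{itemize}
\item a chain $X_i$ of $M$ arcs from $x_{i-1}$ to $x_i$, each of transit time $0$
and capacity $(r-i+1)(h+k)$;
\item a chain $Y_i$ of $M$ arcs from $y_{i-1}$ to $y_i$, each of transit time $0$
and capacity $i(h+k)$;
\item a copy $K_i$ of the gadget with source $x_i$ and sink $y_{i-1}$.
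\end{itemize}
Finally, add a \emph{bypass} $st$ of transit time $r+2$ and capacity $u_0$, so
that the inflow can be carried. The network is acyclic and has $r(2M+3h+1)+2$
nodes. By subdividing the bypass, we can reach any larger number of nodes.

\begin{lemma}\label{lem:ladder}
\leavevmode
\begin{enumerate}
\item[(i)] If $\ind(\Gamma)\ge k$, then $\OPT\le2$.
\item[(ii)] If $\ind(\Gamma)\le\gamma k$ and $\Delta(\nu+\xi)<j+2$ for some
$\xi\ge0$ and $j\in[r]$, then
\[
 \xi(E)\ge\frac{(1-\gamma)\,kM\,(r-j+1)}{\min\{r,2\}}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Use Lemma~\ref{lem:gadget}(i) in every gadget, and saturate all chains and
rungs. This is a flow of value $u_0$. It forms a steady pair with the label $0$
on the chains $X_i$ and the label $2$ on the chains $Y_i$.

(ii) Take a steady pair $(f,d)$ of value $u_0$ with $d_t<j+2$. The bypass is
empty. For a chain $Z$, let $f(Z)$ be its flow and let $\ex(Z)\ge0$ be the amount
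by which $f(Z)$ exceeds the original capacity. We put $f=\ex=0$ for the missing
chains $Y_0$ and $X_{r+1}$. Then $\xi(E)\ge M\sum_Z\ex(Z)$.

The cut through $X_i$, $Y_i$ and $K_i$, and the cut through $X_{i+1}$, $Y_i$ and
the rung $x_iy_i$, give
\[
 u_0=f(X_i)+f(Y_i)-f(K_i),\qquad u_0=f(X_{i+1})+f(Y_i)+f_{x_iy_i},
\]
where $f(K_i)$ is the flow through $K_i$. Inserting the capacities, we obtain
\begin{equation}\label{eq:cuts}
 f(K_i)\le h+\ex(X_i)+\ex(Y_i),\qquad f_{x_iy_i}\ge k-\ex(X_{i+1})-\ex(Y_i).
\end{equation}
Call $i\in[r]$ \emph{cheap} if
$\ex(Y_{i-1})+\ex(X_i)+\ex(Y_i)+\ex(X_{i+1})<(1-\gamma)k$. For cheap $i$,
\eqref{eq:cuts} shows that the rungs $i-1$ and $i$ carry flow and that
$f(K_i)<h+k-\ind(\Gamma)$. Lemma~\ref{lem:gadget}(ii), applied to $K_i$ with the
labels $d-d(x_i)$, yields $d(y_{i-1})-d(x_i)\le1$. Since rung $i-1$ carries flow,
\[
 d(x_i)\ge d(y_{i-1})-1\ge d(x_{i-1})+1.
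\]
If there is a cheap index, let $i$ be the largest one. The flow on rung $i$
arrives through $X_1,\dots,X_i$ and leaves through $Y_{i+1},\dots,Y_r$. Hence
$0=d(x_0)\le\dots\le d(x_i)\le d_t-2<j$. So at most $j-1$ indices are cheap. Each
chain occurs in the condition for at most $\min\{r,2\}$ indices. Summing over the
indices that are not cheap gives the bound.
\end{proof}

\begin{theorem}\label{thm:hard}
There is a constant $c>0$ such that, unless $\mathrm P=\mathrm{NP}$, the
following holds for every $\eps\in(0,\frac12)$, even on acyclic networks with
polynomially bounded integral data.
\begin{enumerate}
\item[(a)] There is no $\big((\frac12-\eps)n,\,\beta\big)$-approximation with
$\beta<\frac32$.
\item[(b)] Let $\beta=\beta(n)$ be computable in polynomial time, with
$1\le\beta\le n^{1-\eps}$. No polynomial-time algorithm achieves a travel time of
at most $\beta\cdot\OPT$ while spending at most
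$B+\frac{cn}{\beta}\max\{B,u_0\}$. In particular, there is no
$(1+cn/\beta,\,\beta)$-approximation.
\end{enumerate}
\end{theorem}

\begin{proof}
In both parts, we show that if $\ind(\Gamma)\ge k$, the algorithm returns an
augmentation whose size and travel time are impossible when
$\ind(\Gamma)\le\gamma k$. Both quantities can be computed in polynomial time, so
this decides the problem of Theorem~\ref{thm:pcp}.

(a) Take $\gamma=\eps$, $r=1$ and $M=\lceil3h/\eps\rceil$, so that $n=2M+3h+3$
and $B=k$. If $\ind(\Gamma)\ge k$, the algorithm achieves a travel time below $3$
and spends at most
\[
 (\tfrac12-\eps)nk<\big((1-2\eps)M+3h\big)k\le(1-\eps)kM.
\]
In the other case, Lemma~\ref{lem:ladder}(ii) with $j=1$ rules this out.

(b) Take $\gamma=\frac12$, $D=2+1/c_\gamma$ and $c=1/(400D)$. Then $u_0\le DB$.
We may assume that $h$ is large. Put
\[
 n=h^{\lceil2/\eps\rceil},\qquad r=\lceil4\beta(n)\rceil\le5\beta,\qquad
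 M=\lfloor n/(4r)\rfloor.
\]
Since $n/\beta\ge h^2$, we have $M\ge n/(25\beta)$, and the ladder has at most
$n$ nodes. Pad it to exactly $n$ nodes. If $\ind(\Gamma)\ge k$, the algorithm
achieves a travel time of at most $2\beta\le r/2$ and spends at most
\[
 B+\frac{nB}{400\beta}<\frac{nB}{200\beta}.
\]
In the other case, Lemma~\ref{lem:ladder}(ii) with $j=\lceil r/2\rceil$ shows
that this travel time costs at least $kMr/8\ge nB/(200\beta)$.
\end{proof}

\begin{remark}
The arcs of capacity $0$ are not essential. If we give them a capacity $\zeta>0$,
the proof of Lemma~\ref{lem:ladder}(ii) is unchanged. In part (i),
Lemmas~\ref{lem:stable} and~\ref{lem:widen} restore the travel time $2$ for an
extra budget of at most $nm\zeta$. For a sufficiently small inverse polynomial
$\zeta$, we can add this amount to $B$ without affecting the strict inequalities
above.
\end{remark}

\appendix
\section{Appendix}
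\subsection{Omitted Proof}

\begin{proof}[Proof of Lemma~\ref{lem:prune}]
Choose $\hat c\in\mathcal F$ for which $\hat c\le\min\mathcal F+\Sigma$ holds on
the longest initial interval, and put $\rho=\delta/(Q+1)$. Consider every triple
consisting of
\begin{itemize}
\item one of the at most $Q+1$ maximal intervals $[a,b]$ on which $\hat c$ is
linear,
\item a \emph{grid point} $v\in\{a,a+\rho,a+2\rho,\dots\}$ with
$v\le\min\{b,\,a+2\Sigma+\rho\}$, and
\item a multiple $y$ of $\rho$ with $|y|\le\Sigma+\rho$.
\end{itemize}
For each $c'\in\mathcal F$, the function $c'-\hat c$ is convex on $[a,b]$. Among
the $c'$ with $c'(v)-\hat c(v)\le y$, if there are any, keep one for which the
interval $\{w\in[v,b]:c'(w)-\hat c(w)\le y\}$ is longest. The functions kept form
$\mathcal F'$. There are $O(Q^3\Sigma^2/\delta^2)$ triples, and all choices can
be made in polynomial time.

Now let $c$ and $u$ be as in the statement, and put $\varphi=c-\hat c$. By the
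choice of $\hat c$, we have $|\varphi|\le\Sigma$ on $[0,u]$. Let $[a,b]$ be one
of the above intervals containing $u$, and let $v$ be its largest grid point with
$v\le u$. We claim that $\varphi(v)\le\varphi(u)+Q\rho$. If $u-v<\rho$, this
follows from the slope bound. Otherwise $v>a+2\Sigma$. If the left slope of
$\varphi$ at $v$ were negative, then by integrality and convexity all its slopes
on $[a,v]$ would be at most $-1$. This would give
$\varphi(a)-\varphi(v)>2\Sigma$, which is impossible. So $\varphi$ is
non-decreasing on $[v,b]$, and the claim holds.

Let $y$ be the least multiple of $\rho$ with
$y\ge\max\{\varphi(v),\varphi(u)\}$. Then $|y|\le\Sigma+\rho$ and
$y\le\varphi(u)+\delta$. For this triple, the interval of $c$ contains $[v,u]$,
and hence so does the interval of the function $c'$ that was kept. Therefore
$c'(u)\le\hat c(u)+y\le c(u)+\delta$.
\end{proof}

\end{document}
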